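\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\setenumerate{label={\normalfont(\roman*)}}

\newcommand{\N}{\mathbb N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\td}{tree-decom\-posi\-tion}

\title{Linked tree-decompositions into parts of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

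\begin{document}

\begin{abstract}
Albrechtsen, Jacobs, Knappe and Pitz proved that every graph of finite tree-width has a linked, tight and componental \td\ into finite parts, and asked whether this extends to uncountable widths. We show that for every infinite cardinal $\kappa$, every graph of tree-width $<\kappa$ has a tight, componental \td\ of width $<\kappa$ that is linked up to a factor of~$2$. It is linked exactly if the graph has some \td\ of width $<\kappa$ and finite adhesion. For uncountable $\kappa$ the factor $2$ is best possible, so their question has a negative answer.

For graphs of finite tree-width, our linked \td\ also links incomparable bags up to a factor of~$2$. As an application, every such graph has a \td\ into finite parts that is lean up to a factor of~$2$. Both of these factors are best possible too.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

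Thomas \cite{Thomas} for finite graphs, and K\v{r}\'{\i}\v{z} and Thomas \cite{KT} for infinite ones, showed that a graph of bounded tree-width has a \td\ of optimal width from which the connectivity between its bags can be read off. Albrechtsen, Jacobs, Knappe and Pitz obtained such a result for finite bags of unbounded size.

\begin{theorem}[{\cite[Theorem~1]{AJKP}}]\label{thm:AJKP}
Every graph with a \td\ into finite parts has a rooted one into finite parts that is linked, tight and componental.
\end{theorem}

Let us fix the terminology. A \td\ $(T,\cV)$ of a graph $G$ has \emph{bags} $V_t$ for the nodes $t$ of $T$ and \emph{adhesion sets} $V_e=V_s\cap V_t$ for its edges $e=st$. For infinite cardinals $\kappa$ and $\lambda$, it has \emph{width $<\kappa$} if all bags have size $<\kappa$, and \emph{adhesion $<\lambda$} if all adhesion sets have size $<\lambda$. A graph has \emph{tree-width $<\kappa$} if it has a \td\ of width $<\kappa$; for $\kappa=\aleph_0$ we speak of \emph{finite tree-width}. Given edges $e,e'$ of $T$, let $eTe'$ be the minimal path containing both, and put
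\[
m(e,e'):=\min\{|V_f| : f\in E(eTe')\},\qquad
p(e,e'):=\text{maximum number of disjoint $V_e$--$V_{e'}$ paths}.
\]
We always have $p(e,e')\le m(e,e')$. If $T$ is rooted, its nodes and edges carry the tree-order, and for $e=st$ with $s<t$ the \emph{part strictly above $e$} is the subgraph induced by $\bigcup_{u\ge t}V_u\sm V_e$. A rooted \td\ is
\begin{itemize}
\item \emph{linked} if $m(e,e')=p(e,e')$ whenever $e\le e'$,
\item \emph{tight} if for every $e$ the part strictly above $e$ has a component with neighbourhood $V_e$, and
\item \emph{componental} if the part strictly above every edge is connected.
\end{itemize}
Linkedness alone could be had by replacing each bag with the union of the bags at and below it. The difficulty lies in combining it with tightness.

Albrechtsen, Pitz and Schaut \cite{APS} have since found linked, tight, componental \td s of finite adhesion that display prescribed sets of ends; their theorem makes no assertion about the width. Whether Theorem~\ref{thm:AJKP} holds for width $<\kappa$ when $\kappa$ is uncountable is Question~(v) of \cite{Ex}, and is left open there. Our main result determines how much of Theorem~\ref{thm:AJKP} holds for every $\kappa$, and it strengthens the case $\kappa=\aleph_0$.

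\begin{mainresult}\label{main}
Let $\aleph_0\le\lambda\le\kappa$ be cardinals and $k\in\N$. Every graph with a \td\ of width $<\kappa$ and adhesion $<\lambda$ has a tight, componental, rooted \td\ of width $<\kappa$ and adhesion $<\lambda$ such that, for all edges $e,e'$ of its tree, $m=m(e,e')$ and $p=p(e,e')$ satisfy the following.
\begin{enumerate}
\item\label{main:exact} If $e\le e'$, and $V_e$ is finite or $p$ is infinite, then $m=p$.
\item\label{main:two} If $e\le e'$ and $p$ is finite, then $m\le\max\{p,\,2p-k\}$.
\item\label{main:unrooted} If $\kappa=\aleph_0$, then $m\le 2p$, whether or not $e$ and $e'$ are comparable.
\end{enumerate}
\end{mainresult}

With $\lambda=\kappa$ this applies to all graphs of tree-width $<\kappa$. With $\lambda=\aleph_0$ it gives the following statement, of which Theorem~\ref{thm:AJKP} is the case $\kappa=\aleph_0$. Our proof does not use Theorem~\ref{thm:AJKP}.

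\begin{maincorollary}\label{cor:finadh}
For every infinite cardinal $\kappa$, every graph with a \td\ of width $<\kappa$ and finite adhesion has a rooted one of width $<\kappa$ and finite adhesion that is linked, tight and componental.
\end{maincorollary}

It was known that \ref{main:unrooted} cannot be improved to $m=p$ \cite[Example~2]{Ex}. We show that the factor $2$ is optimal in both \ref{main:two} and \ref{main:unrooted}, and that the constant $k$ in \ref{main:two} cannot be allowed to grow with $p$, however slowly.

\begin{mainresult}\label{main:sharp}\leavevmode
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{sharp:unc} Let $\kappa$ be uncountable and let $g\colon\N\to\N$ tend to infinity. There is a graph of tree-width $<\aleph_1$ such that every tight, componental, rooted \td\ of it of width $<\kappa$ has edges $e\le e'$ with arbitrarily large finite $p=p(e,e')$ and $m(e,e')>2p-g(p)$.
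\item\label{sharp:fin} There is a graph of finite tree-width such that, for every $\alpha<2$, every tight, componental, rooted \td\ of it into finite parts has edges $e,e'$ with $m(e,e')>\alpha\, p(e,e')$.
\end{enumerate}
\end{mainresult}

Taking $g(p)=p$ in \ref{sharp:unc}, we see that Question~(v) of \cite{Ex} has a negative answer for every uncountable~$\kappa$.

\subsection{Displaying end structure}

For an end $\eps$ of $G$ and a finite set $S$ of vertices, let $C(S,\eps)$ be the component of $G-S$ that contains a tail of every ray in $\eps$. We say that $\eps$ \emph{lives in} a bag if $C(S,\eps)$ meets that bag for every finite $S$. In a rooted \td\ of finite adhesion, an end lives in no bag if and only if it \emph{gives rise to} a rooted ray of the tree, that is, $C(V_e,\eps)$ lies strictly above $e$ for all edges $e$ of that ray. These ends form the \emph{boundary} of the \td.

\begin{mainresult}\label{main:ends}
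The \td\ in Corollary~\ref{cor:finadh} can be chosen to have the same boundary as the given one.
\end{mainresult}

A linked, tight, componental \td\ of finite adhesion displays the ends in its boundary homeomorphically, together with their dominating vertices and combined degrees; see \cite[Lemma~3.1]{KKP} and \cite[Lemmas~3.2 and~3.3]{AJKP}. So Theorem~\ref{main:ends} contains the implication (ii)$\Rightarrow$(i) of \cite[Theorem~1]{APS}, by which a set of ends that is displayed by some \td\ of finite adhesion is also displayed by a linked, tight and componental one. It adds that the width can be kept.

Graphs without half-grid minor have \td s that distinguish any two ends by a separator of minimum size \cite[Corollary~5]{AJKP}, but graphs of finite tree-width need not \cite[Lemma~3.2]{Ex}. By \ref{main:unrooted}, twice the minimum can always be achieved.

\begin{maincorollary}\label{cor:dist}
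Every graph of finite tree-width has a linked, tight, componental, rooted \td\ into finite parts in which any two ends that can be separated by $p$ vertices live on different sides of an edge $f$ with $|V_f|\le 2p$.
\end{maincorollary}

\subsection{Lean \td s}

Let $\alpha\ge1$. Call a \td\ \emph{lean up to factor $\alpha$} if for all nodes $t_1,t_2$, possibly equal, and all sets $Z_i\subseteq V_{t_i}$ of the same finite size $\ell$, either there are at least $\ell/\alpha$ disjoint $Z_1$--$Z_2$ paths in $G$ or some edge $e$ of $t_1Tt_2$ has $|V_e|<\ell$. For $\alpha=1$ this is the usual notion of a \emph{lean} \td.

Graphs without half-grid minor have lean \td s into finite parts \cite[Theorem~3]{AJKP}, whereas some planar, locally finite graphs have no lean \td\ at all \cite[Example~1]{Ex}. We find the exact price of dropping the excluded minor.

\begin{mainresult}\label{main:lean}
Every graph of finite tree-width has a tight, componental, rooted \td\ into finite parts that is lean up to factor $2$. Some graph of finite tree-width has no \td\ into finite parts that is lean up to any factor less than~$2$.
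\end{mainresult}

\subsection{An open problem}

Our \td\ for Theorem~\ref{main:lean} refines the one for Theorem~\ref{main}, and we do not know whether the refinement can be kept linked.

\begin{problem}
Does every graph of finite tree-width have a tight, componental, rooted \td\ into finite parts that is both linked and lean up to factor~$2$?
\end{problem}

\subsection{How this paper is organised}

Section~\ref{sec:prelim} introduces our tools. In Section~\ref{sec:high} we state a result about a single bag, Theorem~\ref{thm:bag}, and deduce Theorems~\ref{main} and~\ref{main:ends} and Corollary~\ref{cor:dist} from it. Sections~\ref{sec:small} and~\ref{sec:bags} prove Theorem~\ref{thm:bag}. Section~\ref{sec:lean} treats leanness, and Section~\ref{sec:examples} contains the lower bounds.

Several ideas come from earlier work. Cutting off a nested family of well-linked regions of small order, and refining torsos by Thomas's theorem, are methods of \cite[\S\S7--8]{AJKP}. The shape of a bag above a finite adhesion set follows \cite[\S2]{APS}. Splitting a set into well-linked pieces is familiar from finite graphs, see for instance Korhonen \cite{Korhonen}, and Diestel \cite{Diestel} used ultrafilters to describe the tangles of an infinite graph. Our examples, like \cite[Construction~3.1]{Ex} and the example from \cite{CHM} on which that is based, exploit the fact that a path between two nodes of a tree cannot accommodate infinitely many separators.

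\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{Book}. For a set $A$ of vertices of a graph $G$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $\cl A:=A\cup N(A)$. The \emph{order} of $A$ is $|N(A)|$. Order is submodular:
\begin{equation}\label{eq:submod}
|N(A\cup B)|+|N(A\cap B)|\le|N(A)|+|N(B)|.
\end{equation}
The \emph{components} of $A$ are the vertex sets of the components of $G[A]$. A \emph{region} is a non-empty set of vertices that induces a connected subgraph. Two regions \emph{touch} if they meet or are joined by an edge, and they are \emph{nested} if they do not touch or one contains the other. A finite set $Z$ is \emph{critical} if infinitely many components of $G-Z$ have neighbourhood $Z$.

A \emph{cut} is a partition $(A,S,B)$ of $V(G)$ into three possibly empty sets such that $S$ is finite and no edge joins $A$ to $B$. If a finite set $S$ separates $X$ from $Z$, there is a cut $(A,S,B)$ with $X\cap A=\emptyset=Z\cap B$. The maximum number of disjoint $X$--$Z$ paths equals the minimum size of an $X$--$Z$ separator. This is Menger's theorem \cite[Proposition~8.4.1]{Book} if there is a finite separator; otherwise consider the vertex set of a maximal family of such paths.

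For cardinals $\mu,\nu$ we write $\mu\preceq\nu$ if $\mu$ is finite or $\mu\le\nu$. A union of $\preceq\nu$ sets of size $\preceq\nu$ has size $\preceq\nu$, and a set of size $\preceq\nu$ has $\preceq\nu$ finite subsets.

\subsection{Tree-decompositions}

In a tight, componental, rooted \td, we write $C_e$ or $C_t$ for the vertex set of the part strictly above an edge $e=st$ with $s<t$, and we put $C_r:=V(G)$ for the root $r$. Then $C_e$ is a region and $V_e=N(C_e)$. The regions of the children of $t$ are the components of $C_t\sm V_t$, every vertex lies in only finitely many $C_e$, and regions of incomparable edges do not touch. Conversely, we can build such \td s from their regions.

\begin{lemma}\label{lem:regiontree}
Let $T$ be a tree with root $r$, and let $C_r=V(G)$ and $V_r=\emptyset$. For each other node $t$ let a region $C_t$ and a set $V_t$ with $N(C_t)\subseteq V_t\subseteq\cl{C_t}$ be given. Suppose that the children of each node $t$ correspond bijectively, via their regions, to the components of $C_t\sm V_t$, and that no vertex lies in all regions along a rooted ray. Then $(T,\cV)$ is a tight, componental, rooted \td, and $C_t$ is the part strictly above the edge below $t$.
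\end{lemma}

\begin{proof}
If $t$ is a child of $s$, then $V_s\cap V_t=N(C_t)$. For a vertex $v$, the nodes $t$ with $v\in C_t$ form a finite rooted path, and its last node $t_v$ has $v$ in its bag. Any other node $t$ with $v\in V_t$ has $v\in N(C_t)$, so the bag of its parent contains $v$ too. Hence the nodes whose bags contain $v$ form a subtree. If $uv$ is an edge, then $t_u$ and $t_v$ are comparable, say $t_v\le t_u$. Then $v$ lies in $\cl{C_{t_u}}$ but not in the region of a child of $t_u$, so $u,v\in V_{t_u}$. Finally, $\bigcup_{s\ge t}V_s=\cl{C_t}$ for every $t$, which gives the remaining assertions.
\end{proof}

The following standard construction preserves leanness.

\begin{lemma}\label{lem:split}
If $G$ has a \td\ $(T,\cV)$ that is lean up to factor $\alpha$, then it has a tight, componental, rooted one that is lean up to factor $\alpha$ and whose bags are subsets of bags of $(T,\cV)$.
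\end{lemma}

\begin{proof}
Attach a new root with empty bag to $T$. The new tree has this root and, for every other node $t$, a node $(t,D)$ for each component $D$ of the part strictly above the edge below~$t$. This node gets the region $D$ and the bag $V_t\cap\cl D$. Its children are the nodes $(t',D')$ with $t'$ a child of $t$ and $D'\subseteq D$; these $D'$ are the components of $D\sm V_t$. So Lemma~\ref{lem:regiontree} applies. The map $(t,D)\mapsto t$ sends edges to edges, and every new adhesion set is contained in that of the image edge. The image of the path between two nodes contains the path between their images, so leanness up to factor $\alpha$ is inherited.
\end{proof}

\subsection{Points and anchored regions}

A \emph{point} is a non-principal ultrafilter on $V(G)$. Every infinite set of vertices belongs to some point, and for every cut $(A,S,B)$ each point contains exactly one of $A$ and $B$. For $X\subseteq V(G)$ and a point $\omega$ let
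\[
d(X,\omega):=\min\{|N(A)| : A\in\omega,\ A\cap X=\emptyset,\ N(A)\text{ finite}\},
\]
with $d(X,\omega):=\infty$ if there is no such $A$. This is monotone in $X$, and $d(X,\omega)\le|X|$ for finite $X$. A set $Z$ is \emph{anchored at $\omega$} if $Z$ is finite and $d(Z,\omega)=|Z|$, or $Z$ is infinite and $d(Z,\omega)=\infty$. A region $D$ is an \emph{anchored region} if $N(D)$ is infinite, or critical, or anchored at a point that contains~$D$.

\begin{lemma}\label{lem:anchor}\leavevmode
\begin{enumerate}
\item\label{anchor:exists} The neighbourhood of an anchored region is anchored at some point.
\item\label{anchor:side} Let $Z$ be anchored at $\omega$. If $(A,S,B)$ is a cut with $|S|<|Z|$ and $Z\cap B=\emptyset$, then $A\in\omega$. In particular, if a finite set $S$ with $|S|<|Z|$ separates a set $X$ from $Z$, then $d(X,\omega)\le|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{anchor:exists} An infinite set is anchored at every point containing it. If $Z$ is critical, pick one vertex from each component of $G-Z$ with neighbourhood $Z$, and let $\omega$ contain the set of these vertices. A set $A\in\omega$ of finite order meets infinitely many of these components, so it contains one of them. If $A$ avoids $Z$, it follows that $Z\subseteq N(A)$.

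\ref{anchor:side} The set $B$ avoids $Z$ and has order at most $|S|<|Z|$, so $B\notin\omega$.
\end{proof}

We use the following form of well-linkedness. A region $D$ of finite order is \emph{firm} if every cut $(A,S,B)$ satisfies
\[
\min\{|N(D)\cap A|,\ |N(D)\cap B|\}\le|S\cap D|.
\]
The components of $G$ are trivially firm.

\begin{lemma}\label{lem:firm}
Every anchored region $D$ of finite order is firm.
\end{lemma}

\begin{proof}
Let $(A,S,B)$ be a cut. If $N(D)$ is critical, it cannot meet both $A$ and $B$, as otherwise infinitely many disjoint components would meet $S$. So let $N(D)$ be anchored at a point $\omega\ni D$. By symmetry, $A\in\omega$. Then $A\cap D\in\omega$ avoids $N(D)$, and $N(A\cap D)\subseteq(S\cap D)\cup(N(D)\sm B)$. Hence $|N(D)|\le|S\cap D|+|N(D)\sm B|$, that is, $|N(D)\cap B|\le|S\cap D|$.
\end{proof}

\section{A high-level proof of the main result}\label{sec:high}

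\subsection{One step of the construction}

We build the \td\ from the root upwards. In each step we are given a region $C$ and a set $W\subseteq C$ that we would like to put into the next bag. The following theorem provides this bag. Property \ref{B:size} will bound the width and the adhesion, \ref{B:progress} will make the construction exhaust the graph, and the other three properties ensure that small separators are not lost.

\begin{theorem}\label{thm:bag}
Let $C$ be a region, $X:=N(C)$, $\emptyset\ne W\subseteq C$ and $k\in\N$. There is a set $Y$ with $X\subseteq Y\subseteq\cl C$ that has the following properties, where $E$ ranges over the components of $C\sm Y$.
\begin{enumerate}[label={\normalfont(B\arabic*)}]
\item\label{B:size} $|Y\cap B|\preceq|X\cup N(B)|$ for every set $B\subseteq V(G)\sm W$. In particular, $|Y|\preceq|X\cup W|$.
\item\label{B:progress} Every $E$ is an anchored region, and $|N(E)|<|X|$ or $E\cap W=\emptyset$.
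\item\label{B:finite} If $d=d(X,\omega)$ is finite and less than $|X|$, then $d(N(E),\omega)\le\max\{d,2d-k\}$. If moreover $X$ is finite or $N(E)$ is infinite, then $d(N(E),\omega)\le d$.
\item\label{B:infinite} Let $\nu<|X|$ be infinite. If a region $E'\subseteq E$ lies in a region of order $\le\nu$ that avoids $X$, then it lies in a region of order $\le\nu$ that avoids $N(E)$.
\item\label{B:unrooted} Let $X$ be finite, $|W|=1$ and $C$ firm. Let $(A,S,B)$ be a cut, and let $\omega\ni A$ and $\omega'\ni B$ be points. Then $d(N(E),\omega)\le2|S|$ for all $E$, or $d(N(E),\omega')\le2|S|$ for all $E$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the main result}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{main} given Theorem~\ref{thm:bag}]
Let $(T^0,\cV^0)$ be the given \td\ of $G$, with an arbitrary root. For a region $C$, the nodes of $T^0$ whose bags meet $C$ form a subtree; let $t(C)$ be its least node. Let $W(C):=V^0_{t(C)}\cap C$ if this set is infinite, and let $W(C)$ consist of one of its vertices otherwise.

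We define $(T,\cV)$ as in Lemma~\ref{lem:regiontree}. The root has the empty bag, and the regions of its children are the components of $G$. Given a node with region $C$, let $k(C)$ be the maximum of $k$ and all finite orders of regions on the path from the root to this node, including $C$ itself. Its bag is the set $Y$ that Theorem~\ref{thm:bag} yields for $C$, $W(C)$ and $k(C)$, and its children correspond to the components of $C\sm Y$. Every region in this tree is a component of $G$ or an anchored region.

\smallskip\noindent\emph{The construction exhausts $G$.}
Let $C_0\supseteq C_1\supseteq\cdots$ be the regions along a rooted ray. We claim that
\begin{equation}\label{eq:exhaust}
\text{every bag of $(T^0,\cV^0)$ meets only finitely many $C_n$.}
\end{equation}
There is no infinite descending sequence of cardinals, so by \ref{B:progress} we have $C_{n+1}\cap W(C_n)=\emptyset$ for infinitely many $n$. The nodes $t(C_n)$ form a non-decreasing sequence in $T^0$. Suppose it is eventually equal to $t$. From then on the sets $V^0_t\cap C_n$ are non-empty, and at infinitely many steps they lose all their vertices (if they are infinite) or at least one vertex (if they are finite). This is impossible. Since $t(C_n)\le s$ whenever $C_n$ meets $V^0_s$, we obtain \eqref{eq:exhaust}. In particular $\bigcap_nC_n=\emptyset$, so $(T,\cV)$ is a tight, componental \td\ by Lemma~\ref{lem:regiontree}.

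\smallskip\noindent\emph{Width and adhesion.}
We show inductively that all regions have order $<\lambda$. Let $C$ be a region with $X=N(C)$ of size $<\lambda$, let $Y$ be its bag, and let $E$ be the region of a child. If $|N(E)|<|X|$ we are done, and if $|W(C)|=1$ then $|N(E)|\le|Y|\preceq|X|+1$ by \ref{B:size}. In the remaining case $E$ avoids $V^0_{t(C)}$, by \ref{B:progress}. So $E$ lies in the part $B$ of $(T^0,\cV^0)$ strictly above some upward edge $f$ at $t(C)$. This $B$ avoids $W(C)$ and has $N(B)\subseteq V^0_f$. As $N(E)\subseteq(Y\cap B)\cup N(B)$, property \ref{B:size} gives $|N(E)|\preceq|X\cup V^0_f|$, and so $|N(E)|<\lambda$. By \ref{B:size} again, $|Y|\preceq|X\cup W(C)|$, so all bags have size $<\kappa$.

\smallskip\noindent\emph{Comparable edges.}
For $e\le e'$ let $C_0\supseteq\dots\supseteq C_n$ be the regions of the edges of $eTe'$, and put $X_i:=N(C_i)$, $m:=m(e,e')$ and $p:=p(e,e')$. We first show that
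\begin{equation}\label{eq:descent}
\text{if $e\le e'$, $V_e$ is finite and $V_{e'}$ is anchored at $\omega$, then $d(V_e,\omega)\ge m(e,e')$.}
\end{equation}
Write $d_i:=d(X_i,\omega)$ and suppose that $d_0<m$. If $d_i\le d_0$ and $i<n$, then $d_i<|X_i|$ and $d_i<|X_0|\le k(C_i)$, so \ref{B:finite} gives $d_{i+1}\le d_i$. Hence $d_n\le d_0<|X_n|$, contrary to the choice of $\omega$. This proves \eqref{eq:descent}.

Now suppose that $p$ is finite and $p<m$. Then $X_n\neq\emptyset$, so $C_n$ is an anchored region. By Lemma~\ref{lem:anchor}, $X_n$ is anchored at a point $\omega$, and $d(X_0,\omega)\le p$. By \eqref{eq:descent}, $X_0$ is infinite; this proves \ref{main:exact} for finite $V_e$. For \ref{main:two}, suppose that even $q:=\max\{p,2p-k\}<m$. Let $j$ be least such that $X_j$ is finite, or $j:=n$ if there is no such index. By \ref{B:finite} we have $d(X_i,\omega)\le p$ for all $i<j$, and then $d(X_j,\omega)\le q<m$. If $X_j$ is finite, this contradicts \eqref{eq:descent} for the edge of $C_j$ and $e'$. Otherwise $j=n$, and it contradicts the choice of $\omega$.

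Next suppose that $p$ is infinite and $p<m$. Let $S$ be an $X_0$--$X_n$ separator of size $p$. The component of $G-(S\sm C_n)$ containing $C_n$ has order $\le p$. It avoids $X_0$, since a path from $X_0$ to $C_n$ meets $X_n$ before it enters $C_n$. Applying \ref{B:infinite} $n$ times with $\nu=p$ and $E'=C_n$, we find a region of order $\le p$ that contains $C_n$ and avoids $X_n$. This region is $C_n$, so $|X_n|\le p<m$, a contradiction. This completes the proof of \ref{main:exact}.

\smallskip\noindent\emph{Incomparable edges.}
Let $\kappa=\aleph_0$, and suppose that $m:=m(e,e')>2p$, where $p:=p(e,e')$. By \ref{main:exact}, the edges $e,e'$ are incomparable. As $m>0$, the least node of $eTe'$ is not the root. Its region $C$ is firm by Lemma~\ref{lem:firm}, and $|W(C)|=1$. Let $f\le e$ and $f'\le e'$ be the two edges of $eTe'$ at this node. Let $V_e$ and $V_{e'}$ be anchored at $\omega$ and $\omega'$, respectively, and take a cut $(A,S,B)$ with $|S|=p$ and $V_e\cap B=\emptyset=V_{e'}\cap A$. By Lemma~\ref{lem:anchor} we have $A\in\omega$ and $B\in\omega'$. So \ref{B:unrooted} yields $d(V_f,\omega)\le2p<m(f,e)$ or $d(V_{f'},\omega')\le2p<m(f',e')$. Either contradicts \eqref{eq:descent}, and \ref{main:unrooted} follows.
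\end{proof}

\subsection{Displaying ends}

\begin{proof}[Proof of Theorem~\ref{main:ends}]
Consider the \td\ $(T,\cV)$ constructed above, with $\lambda=\aleph_0$. If an end $\eps$ gives rise to a ray of $T$ with regions $C_n$, then $C_n=C(N(C_n),\eps)$ for all $n$. By \eqref{eq:exhaust}, $\eps$ lives in no bag of $(T^0,\cV^0)$.

Conversely, suppose that $\eps$ lives in no bag of $(T^0,\cV^0)$, and let $Y$ be the bag of a node with region $C$. For some finite $S$, the region $B:=C(S,\eps)$ avoids $V^0_{t(C)}\supseteq W(C)$. By \ref{B:size}, $Y\cap B$ is finite. So $C(S\cup(Y\cap B),\eps)$ avoids $Y$, and $\eps$ does not live in $Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dist}]
Apply Theorem~\ref{main} with $\kappa=\aleph_0$, and let a set $S$ of size $p$ separate two ends $\eps,\eps'$. As all bags are finite, these ends give rise to rays of $T$. Choose edges $e,e'$ on these rays whose regions avoid $S$. Then $C_e\subseteq C(S,\eps)$ and $C_{e'}\subseteq C(S,\eps')$, so $e,e'$ are incomparable and $S$ separates $V_e$ from $V_{e'}$. By \ref{main:unrooted}, some edge $f$ of $eTe'$ has $|V_f|\le2p$. Its region contains one of $C_e,C_{e'}$ and avoids the other.
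\end{proof}

\section{Regions of small order}\label{sec:small}

Given a set $X$ of vertices, we now construct for every cardinal $\nu$ a set $U_\nu$ that collects what is cut off from $X$ by at most $\nu$ vertices. We begin with finite $\nu$.

\begin{lemma}\label{lem:finitelevels}
For every $X\subseteq V(G)$ there are sets $U_0\subseteq U_1\subseteq\dots\subseteq V(G)\sm X$ such that, for all $j\in\N$,
\begin{enumerate}[label={\normalfont(U\arabic*)}]
\item\label{U:comp} every component of $U_j$ is a firm region of order $\le j$, and
\item\label{U:point} for every point $\omega$ with $d(X,\omega)\le j$, some $A\in\omega$ with $A\subseteq U_j$ has order $d(X,\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a region $D$ \emph{good} if it is firm, avoids $X$, and no superset of $D$ that avoids $X$ has smaller order. Using Zorn's lemma, choose $\cN_0\subseteq\cN_1\subseteq\cdots$ so that $\cN_j$ is a maximal set of pairwise nested good regions of order $\le j$. Put $U_j:=\bigcup\cN_j$.

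\ref{U:comp}: Let $D$ be the union of a non-empty chain in $\cN_j$. Every finite subset of $N(D)$ lies in the neighbourhood of a member of the chain. Hence $|N(D)|\le j$, and $N(D)\subseteq N(D')$ for some member $D'$. As $D'$ is good, $N(D)=N(D')$, and as $D$ is connected, $D=D'$. So every member of $\cN_j$ lies in a maximal one. The set $\cD$ of maximal members consists of pairwise non-touching regions, which are therefore the components of $U_j$.

\ref{U:point}: Let $d:=d(X,\omega)\le j$, and call a set \emph{optimal} if it lies in $\omega$, avoids $X$ and has order $d$. Suppose first that some $D\in\cD$ lies in $\omega$, and let $A$ be optimal. As $D$ is good, $|N(A\cup D)|\ge|N(D)|$. By \eqref{eq:submod}, $A\cap D$ is optimal, as required.

So assume that no member of $\cD$ lies in $\omega$. Choose an optimal $A$ such that $N(A)$ meets as few members of $\cD$ as possible, and suppose that it meets some $D\in\cD$. Both $A\cup D$ and $A\sm\cl D$ lie in $\omega$ and avoid $X$, and
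\[
N(A\cup D)\subseteq(N(A)\sm D)\cup(N(D)\sm\cl A),\qquad
N(A\sm\cl D)\subseteq(N(A)\sm D)\cup(N(D)\cap A).
\]
The firmness of $D$, applied to the cut $(A,N(A),V(G)\sm\cl A)$, shows that one of the right-hand sides has size at most $d$. So one of the two sets is optimal. Its neighbourhood meets fewer members of $\cD$, since $N(D)$ meets none. This contradiction shows that $N(A)\cap U_j=\emptyset$. Consequently every component of $A$ is nested with all of $\cN_j$. By the maximality of $\cN_j$, every good component of $A$ is contained in $U_j$.

The components of $A$ have only finitely many different neighbourhoods. So for some $Z\subseteq N(A)$, the union $A'$ of those with neighbourhood $Z$ lies in $\omega$. If one of these components lies in $\omega$, replace $A'$ with this component. If not, there are infinitely many of them, and $Z$ is critical. In both cases $A'$ is optimal and $|Z|=d$. It remains to show that every component $E$ of $A'$ is good.

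First, $Z$ is anchored at $\omega$. Indeed, if $B\in\omega$ avoids $Z$, then $B\cap A'\in\omega$ avoids $X$ and $N(B\cap A')\subseteq N(B)$, so $|N(B)|\ge d$. Thus $E$ is an anchored region, and it is firm by Lemma~\ref{lem:firm}. Second, if $B\supseteq E$ avoids $X$, then $N(B)$ separates $X$ from $Z\subseteq\cl B$. If $|N(B)|<d$, Lemma~\ref{lem:anchor}\,\ref{anchor:side} gives $d(X,\omega)<d$, which is absurd. So $E$ is good.
\end{proof}

For an infinite cardinal $\nu$, let $U_\nu$ be the union of all regions of order $\le\nu$ that avoid $X$. By \ref{U:comp}, we have $U_\rho\subseteq U_\nu$ for all cardinals $\rho\le\nu$, finite or not.

\begin{lemma}\label{lem:infinitelevels}
For infinite $\nu$, every component $D$ of $U_\nu$ has order $\le\nu$.
\end{lemma}

\begin{proof}
For each $v\in D$ choose a region $A_v\ni v$ of order $\le\nu$ that avoids $X$; then $A_v\subseteq D$. Let $\cA_0$ consist of one of these regions, and obtain $\cA_{n+1}$ from $\cA_n$ by adding $A_v$ for every $v\in D\cap N(A)$ with $A\in\cA_n$. Then $\cA:=\bigcup_n\cA_n$ has size $\le\nu$. Its union has no neighbour in $D$ and thus equals $D$. Hence $N(D)\subseteq\bigcup_{A\in\cA}N(A)$ has size $\le\nu$.
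\end{proof}

Lemma~\ref{lem:finitelevels} also lets us split any region into anchored ones.

\begin{lemma}\label{lem:fix}
Every region $E$ has a finite subset $R(E)$, empty if $E$ is an anchored region, such that every component $E'$ of $E\sm R(E)$ is an anchored region with $|N(E')|\le|N(E)|$ and $d(N(E'),\omega)\le d(N(E),\omega)$ for all points $\omega$.
\end{lemma}

\begin{proof}
We may assume that $E$ is not an anchored region, so $Z:=N(E)$ is finite. We use induction on $|Z|$. Every point $\omega\ni E$ has $d(Z,\omega)<|Z|$. If $Z=\emptyset$, there is thus no such point, so $E$ is finite and we take $R(E):=E$. Otherwise let $U:=U_{|Z|-1}$ be given by Lemma~\ref{lem:finitelevels} for $X=Z$. By \ref{U:point}, every point containing $E$ contains $U$. Hence $R:=E\sm U$ is finite.

Every component $E'$ of $E\sm R$ is a component of $U$, so $|N(E')|<|Z|$ and $N(E')\cap U=\emptyset$. If $d(Z,\omega)<|Z|$, then $d(N(E'),\omega)\le d(Z,\omega)$ by \ref{U:point}. Otherwise $d(N(E'),\omega)\le|N(E')|<|Z|=d(Z,\omega)$. All these $N(E')$ lie in the finite set $Z\cup R$, so $N(E')$ is critical for all but finitely many $E'$. Apply the induction hypothesis to the finitely many exceptions, and add the resulting sets to $R$.
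\end{proof}

\section{Building the bags}\label{sec:bags}

In this section we prove Theorem~\ref{thm:bag}. Let $C$, $X$, $W$ and $k$ be given, and let the sets $U_\nu$ be defined for $X$ as in Section~\ref{sec:small}. The bag will contain $W$, except where $W$ meets a component of some $U_\nu$ with $\nu<|X|$; there it will contain the neighbourhood of such a component instead. When $X$ is infinite, these components can form increasing chains without a largest member. We then use the neighbourhoods of all members of one chain, and this is what causes the factor $2$ in \ref{B:finite}.

\begin{construction}\label{constr:bag}
Let $U$ be the union of the $U_\nu$ over all cardinals $\nu<|X|$. Let $\cQ$ be the set of components of $U$ that meet $W$; these lie in $C$. For each $Q\in\cQ$ we define a set $F_Q$.

If $N(Q)$ is finite, let $F_Q:=N(Q)$. Note that if $X$ is finite, then every $Q$ is firm and of order $<|X|$, by \ref{U:comp}.

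If $N(Q)$ is infinite, then so is $X$. Fix $v\in Q$ and $\nu_0<|X|$ with $v\in U_{\nu_0}$. For $\nu_0\le\nu<|X|$ let $D_\nu$ be the component of $U_\nu$ containing $v$. The $D_\nu$ increase, their union is $Q$, and $|N(D_\nu)|\le\nu$. Every vertex of $N(Q)$ lies in $N(D_\nu)$ for all sufficiently large $\nu$. We increase $\nu_0$ so that
\begin{itemize}
\item if $X$ is uncountable, then $\nu_0$ is infinite, and
\item if $X$ is countable, then some $k$ vertices lie in $N(D_\nu)$ for all $\nu\ge\nu_0$.
\end{itemize}
Let $F_Q:=\bigcup_{\nu_0\le\nu<|X|}N(D_\nu)$. Finally, with $R(E_0)$ as in Lemma~\ref{lem:fix}, put
\[
Y_0:=X\cup(W\sm U)\cup\bigcup_{Q\in\cQ}F_Q,\qquad
Y:=Y_0\cup\bigcup\{R(E_0): E_0\text{ a component of }C\sm Y_0\}.
\]
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:bag}]
We show that this set $Y$ works. Recall that there are $\preceq\nu$ cardinals below any cardinal $\nu$. For all $Q\in\cQ$ we have $N(Q)\subseteq F_Q\subseteq\cl Q$ and $|F_Q|\preceq|X|$. In particular, $X\subseteq Y\subseteq\cl C$. The set $Y_0$ meets $U$ only in those $Q\in\cQ$ that have infinite order, and $Y_0\cap Q=F_Q\cap Q$. Since $N(D_\nu)$ avoids $U_\nu$, every such $Q$ and every $\rho<|X|$ satisfy
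\begin{equation}\label{eq:trace}
F_Q\cap U_\rho\subseteq\bigcup_{\nu_0\le\nu<\rho}N(D_\nu).
\end{equation}
Throughout, $E$ is a component of $C\sm Y$ and $E_0$ is the component of $C\sm Y_0$ containing it. By Lemma~\ref{lem:fix}, $E$ is an anchored region, $|N(E)|\le|N(E_0)|$, and
\begin{equation}\label{eq:fix}
d(N(E),\omega)\le d(N(E_0),\omega)\le d(Y_0,\omega)\quad\text{for all points }\omega.
\end{equation}
If $N(E)$ is infinite, then $E=E_0$.

\ref{B:size}: Let $B$ avoid $W$, and put $\beta:=|X\cup N(B)|$. If $F_Q$ contains a vertex $y\in B$, then the connected set $Q\cup\{y\}$ meets both $W$ and $B$, so $Q$ meets $N(B)$. This holds for at most $|N(B)|$ sets $Q$, and hence $|Y_0\cap B|\preceq\beta$. Now consider the components of $C\sm Y_0$ that meet $B$ and are not anchored regions. At most $|N(B)|$ of them meet $N(B)$. The others lie in $B$, so their neighbourhoods are finite, non-critical subsets of $(Y_0\cap B)\cup N(B)$, and each such subset occurs only finitely often. So there are $\preceq\beta$ such components. Each contributes finitely many vertices to $Y$, which gives $|Y\cap B|\preceq\beta$. For the second assertion take $B=V(G)\sm W$.

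\ref{B:progress}: If $E_0$ meets $W$, then it meets some $Q\in\cQ$. It therefore suffices to show that
\begin{equation}\label{eq:down}
\text{if $E_0$ meets some $Q\in\cQ$, then $E_0\subseteq Q$ and $|N(E_0)|<|X|$.}
\end{equation}
If $N(Q)$ is finite, then $E_0=Q$ and this is clear. Otherwise $E_0$ meets some $D_\rho$, and it lies in $D_\rho$ because $N(D_\rho)\subseteq Y_0$. By \eqref{eq:trace}, $N(E_0)\subseteq\bigcup_{\nu_0\le\nu\le\rho}N(D_\nu)$. So $|N(E_0)|\preceq\rho$, and \eqref{eq:down} follows as $X$ is infinite.

\ref{B:finite}: By \ref{U:point} there is a set $A\in\omega$ of order $d$ with $A\subseteq U_d\subseteq U$. If $N(E_0)$ avoids $U_d$, then $d(N(E_0),\omega)\le d$, and we are done by \eqref{eq:fix}. Otherwise $N(E_0)$ contains a vertex of $F_Q\cap U_d$ for some $Q\in\cQ$ of infinite order. By \eqref{eq:trace} we have $\nu_0<d$, so $X$ is countably infinite. This vertex lies in $Q$, and as $N(Q)\subseteq Y_0$, its neighbours in $E_0$ lie in $Q$ too. By \eqref{eq:down}, $N(E_0)$ is a finite subset of $F_Q$. So $N(E)$ is finite, and it suffices to show that $d(F_Q,\omega)\le\max\{d,2d-k\}$.

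By \eqref{eq:trace} we have $F_Q\cap U_d\subseteq\cl{D_{d-1}}\cap U_d\subseteq D_d$. If $D_d\notin\omega$, then $A\sm D_d$ lies in $\omega$ and avoids $F_Q$. Its order is at most $d$, because $D_d$ is a component of $U_d\supseteq A$. So let $D_d\in\omega$. The set $D_{d-1}$ avoids $X$ and has order $<d$, so $D_{d-1}\notin\omega$. Hence $D_d\sm\cl{D_{d-1}}$ lies in $\omega$. It avoids $F_Q$, and its neighbourhood lies in $N(D_d)\cup N(D_{d-1})$, which has size at most $2d-k$ by the choice of $\nu_0$.

\ref{B:infinite}: If $N(E)$ is finite, then $E$ itself is the required region. So let $E=E_0$. By assumption, $E'$ lies in a component $D$ of $U_\nu$. We have $|N(D)|\le\nu$ by Lemma~\ref{lem:infinitelevels}. As $D$ lies in a single component of $U$, we have $|Y_0\cap D|\le\nu$ by \eqref{eq:trace}. So the component of $D\sm Y_0$ containing $E'$ has order $\le\nu$, and it avoids $N(E)\subseteq Y_0$.

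\ref{B:unrooted}: Let $W=\{w\}$ and $p:=|S|$. By \eqref{eq:fix} it suffices to show that $d(Y_0,\omega)\le2p$ or $d(Y_0,\omega')\le2p$. The sets $A\sm X$ and $B\sm X$ show that
\[
d(X,\omega)\le p+|X\cap A|\qquad\text{and}\qquad d(X,\omega')\le p+|X\cap B|.
\]
As $X$ is finite, $Y_0$ avoids $U$. So by \ref{U:point},
\begin{equation}\label{eq:harmless}
d(Y_0,\psi)\le d(X,\psi)\quad\text{for every point $\psi$ with $d(X,\psi)<|X|$.}
\end{equation}
We claim that, after interchanging $(A,\omega)$ and $(B,\omega')$ if necessary,
\begin{equation}\label{eq:oneside}
d(Y_0,\omega)\le p+|X\cap A|.
\end{equation}
If $w\notin U$, then $Y_0=X\cup\{w\}$. We may assume that $w\notin A$, and then $A\sm X$ witnesses \eqref{eq:oneside}. Otherwise $Y_0=X\cup N(Q)$, where $Q\ni w$ is firm and of order $<|X|$. We may assume that $|N(Q)\cap A|\le|S\cap Q|$. If $Q\in\omega$, then $d(X,\omega)<|X|$, and \eqref{eq:oneside} follows from \eqref{eq:harmless}. If $Q\notin\omega$, then $A\sm(X\cup\cl Q)$ lies in $\omega$ and avoids $Y_0$. Its neighbourhood lies in $(S\sm Q)\cup(N(Q)\cap A)\cup(X\cap A)$, which again gives \eqref{eq:oneside}.

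If $|X\cap A|\le p$, we are done by \eqref{eq:oneside}. Otherwise $|X\cap B|\le p$, since $C$ is firm. Then
\[
d(X,\omega')\le p+|X\cap B|<|X\cap A|+|X\cap B|\le|X|,
\]
and \eqref{eq:harmless} yields $d(Y_0,\omega')\le p+|X\cap B|\le2p$.
\end{proof}

\section{Lean \td s}\label{sec:lean}

We now prove the first assertion of Theorem~\ref{main:lean}; the second is proved at the end of Section~\ref{sec:examples}. We use Thomas's theorem \cite{Thomas} that every finite graph has a lean \td.

\begin{proof}[Proof of the first assertion of Theorem~\ref{main:lean}]
Let $(T,\cV)$ be the \td\ constructed in Section~\ref{subsec:proof} for $\kappa=\aleph_0$. By Lemma~\ref{lem:firm}, all its regions $C_f$ are firm. For each node $t$ let $H_t$ be its \emph{torso}, obtained from $G[V_t]$ by making $V_f$ complete for every edge $f$ at $t$. Choose a lean \td\ of the finite graph $H_t$, with tree $T_t$; for the root take a single empty bag. For each edge $f=st$ of $T$, the clique $V_f$ lies in the bag of a node of $T_s$ and in the bag of a node of $T_t$. Join these two nodes by a \emph{new edge}, whose adhesion set is then $V_f$. This produces a \td\ of $G$ into finite parts, with tree $\tilde T$ say. By Lemma~\ref{lem:split} it suffices to show that it is lean up to factor $2$.

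Suppose that this fails for nodes $t_1,t_2$ and sets $Z_1,Z_2$ of size $\ell$. Then all adhesion sets along $t_1\tilde Tt_2$ have size at least $\ell$, and there is a cut $(A,S,B)$ with $2|S|<\ell$ and $Z_1\cap B=\emptyset=Z_2\cap A$. For every edge $f$ of $T$, say that $V_f$ has \emph{type $A$} if $|V_f\cap B|\le|V_f\cap A|$, and put $M_f:=V_f\cap B$. Otherwise it has \emph{type $B$}, and we put $M_f:=V_f\cap A$. By firmness, $|M_f|\le|S\cap C_f|$. Give $Z_1$ type $A$ and $Z_2$ type $B$.

List $Z_1$, then the adhesion sets of the new edges along $t_1\tilde Tt_2$ in order, and then $Z_2$. Some entry $P$ of type $A$ is followed directly by an entry $P'$ of type $B$. These sets have size at least $\ell$. They lie in the bags of the endnodes of a subpath of $t_1\tilde Tt_2$ that is contained in a single tree $T_t$. Let
\[
S':=(S\cap V_t)\cup\bigcup\{M_f: f\text{ an edge of $T$ at }t\}.
\]
The regions of the upward edges at $t$ are disjoint from each other and from $V_t$. So $S\cap V_t$ and the sets $M_f$ of these edges have at most $|S|$ vertices altogether. The downward edge adds at most $|S|$ further vertices, and therefore $|S'|\le2|S|<\ell$.

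For every edge $f$ at $t$, the set $V_f\sm S'$ lies in $A$ or in $B$, according to its type. Hence no edge of $H_t-S'$ joins $A$ to $B$, while $P\sm S'\subseteq A$ and $P'\sm S'\subseteq B$. So $H_t$ contains fewer than $\ell$ disjoint $P$--$P'$ paths. Applying leanness in $H_t$ to $\ell$-element subsets of $P$ and $P'$, we find an edge of our subpath whose adhesion set has size less than $\ell$. This is a contradiction.
\end{proof}

\section{Counterexamples}\label{sec:examples}

All our lower bounds come from one construction.

\begin{construction}\label{constr:chain}
Let $\kappa$ be an infinite cardinal, let $h(1)\le h(2)\le\cdots$ be an unbounded sequence of positive integers, and let $X=\{x_1,x_2,\dots\}$. A \emph{strand} is the union of sets $K_i$ and $P_i$ for $i\ge1$, disjoint from each other and from $X$, with $|K_i|=i$ and $|P_i|=\kappa^+$. Every vertex of $P_i$ is joined to all of
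\[
Z_i:=K_i\cup K_{i+1}\cup\{x_1,\dots,x_{h(i)}\}.
\]
The graph $G$ consists of $X$ and a number of disjoint strands, with no further edges. We take $\kappa^+$ strands if $\kappa$ is uncountable, and two strands if $\kappa=\aleph_0$.
\end{construction}

The strands are the components of $G-X$, and each has neighbourhood $X$. Within a strand, the set $J_i:=\bigcup_{j\le i}(K_j\cup P_j)$ satisfies
\begin{equation}\label{eq:J}
N(J_i)=K_{i+1}\cup\{x_1,\dots,x_{h(i)}\},\qquad|N(J_i)|=i+1+h(i),\qquad Z_i\subseteq\cl{J_i}.
\end{equation}

The graph $G$ has tree-width $<\aleph_1$: take the bag $X$, attach to it the bag $X\cup\bigcup_iK_i$ for every strand, and attach to this the bags $Z_i\cup\{v\}$ for $v\in P_i$. With two strands it has finite tree-width: enumerate the countably many vertices outside the sets $P_i$, take the finite initial segments as bags along a ray, and attach each bag $Z_i\cup\{v\}$ to one that contains $Z_i$.

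Fix a tight, componental, rooted \td\ $(T,\cV)$ of $G$ of width $<\kappa$.

\begin{lemma}\label{lem:forced}
If $Z\subseteq V(G)$ is countable, then all but at most $\kappa$ components $L$ of $G-Z$ with $N(L)=Z$ are of the form $C_e$.
\end{lemma}

\begin{proof}
Only countably many nodes $t$ are such that $C_t$ meets $Z$. Let $M$ be the union of their bags and the root bag, so $|M|\le\kappa$. Suppose that $L$ avoids $M$, and let $t$ be the last node with $L\subseteq C_t$. Then $L$ meets $V_t$. So $t$ is not the root, and the region $C_t$ avoids $Z=N(L)$. Hence $C_t=L$.
\end{proof}

\begin{lemma}\label{lem:strand}
Let $D$ be a region of finite order, and fix a strand $L$.
\begin{enumerate}
\item\label{strand:a} If $D$ meets $Z_i$, then it contains all but finitely many vertices of $P_i$.
\item\label{strand:b} If $D\subseteq L$, then $D$ meets only finitely many $K_i$.
\item\label{strand:c} If $D\subseteq L$ and $D$ meets $P_i$ but not $K_i$, then $|N(D)|\ge2i+1$.
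\end{enumerate}
\end{lemma}

\begin{proof}
Assertion \ref{strand:a} holds as $P_i\subseteq\cl D$. If $D\subseteq L$ meets $K_i$, then $x_1,\dots,x_{h(i)}\in N(D)$ by \ref{strand:a}, and \ref{strand:b} follows. For \ref{strand:c}, let $b>i$ be least such that $D$ avoids $K_b$. Then $D$ meets $P_{b-1}$, by assumption or by \ref{strand:a}. So $K_i\cup K_b\subseteq N(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:sharp}\,\ref{sharp:unc}]
Choose $h$ to grow so slowly that $2h(i)+1<\min_{j\ge i}g(j)$ for all large $i$. By Lemma~\ref{lem:forced} there is an edge $e$ such that $C_e$ is a strand $L$, and so $V_e=X$. Likewise, for every $i$ there is an edge $e_i$ whose region is a single vertex of the set $P_i$ in $L$. Then $e<e_i$ and $V_{e_i}=Z_i$.

We have $p(e,e_i)=i+1+h(i)$. Indeed, $N(J_i)$ separates $X$ from $Z_i$ by \eqref{eq:J}. A smaller separator would consist of $x_1,\dots,x_{h(i)}$ and at most $i$ other vertices. It would miss a vertex of $K_j$ and a vertex of $P_j$ for every $j>i$, and so leave a path from $K_{i+1}$ to $X$.

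We claim that $m(e,e_i)\ge2i+1$ for infinitely many $i$. If not, then for every $i$ from some $i_0$ on, some edge of $eTe_i$ has a region $D_i$ of order at most $2i$. This region lies in $L$ and meets $P_i$, so it meets $K_i$ by Lemma~\ref{lem:strand}\,\ref{strand:c}. Consider the regions $C_f\subseteq L$ of finite order that meet $K_{i_0}$. There are finitely many of them, and $D_{i_0}$ is one. By Lemma~\ref{lem:strand}\,\ref{strand:b} there is a largest $b\ge i_0$ such that one of them, $D$ say, meets $K_b$. Both $D$ and $D_{b+1}$ contain all but finitely many vertices of $P_b$, so one contains the other. Since $D_{b+1}$ meets $K_{b+1}$ and $D$ does not, $D\subseteq D_{b+1}$. But then $D_{b+1}$ meets both $K_{i_0}$ and $K_{b+1}$, contrary to the choice of $b$.

For every large $i$ as in the claim, $p:=p(e,e_i)$ satisfies
\[
m(e,e_i)\ge2i+1=2p-2h(i)-1>2p-g(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:sharp}\,\ref{sharp:fin}]
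Let $\kappa=\aleph_0$ and $h(i):=\lceil\sqrt i\,\rceil$. Any two vertices of $X$ have infinitely many common neighbours, so a region $C_f$ that meets $X$ contains all but finitely many vertices of $X$. As the bags are finite, the edges $f$ with this property form a rooted ray $f_1f_2\dots$ in $T$. Write $C_n$ for the region of $f_n$.

For large $j$, the region $C_n$ meets $Z_j$ in $X$. Then $K_j\subseteq\cl{C_n}$ by Lemma~\ref{lem:strand}\,\ref{strand:a}, so $C_n$ meets $K_j$ once $j>|N(C_n)|$. Let $a(n)$ and $a'(n)$ be the least $j$ such that $C_n$ meets $K_j$ in the first and in the second strand, respectively. Both sequences are non-decreasing and tend to infinity. If $a(n)\ge2$, then $K_{a(n)-1}\subseteq N(C_n)$ by Lemma~\ref{lem:strand}\,\ref{strand:a}, and likewise in the second strand. Hence $|V_{f_n}|\ge a(n)+a'(n)-2$.

Let $n$ be large. By symmetry we may assume that $a'(n)\ge a(n)=:i+1$, and from now on we work in the first strand. Then $|V_{f_r}|\ge2i$ for all $r\ge n$. The region $C_n$ contains all but finitely many vertices of $P_i$. So by Lemma~\ref{lem:forced} there is an edge $e>f_n$ whose region is a single vertex of $P_i$, and $V_e=Z_i$. Let $e':=f_r$, where $r>n$ is so large that $C_r$ avoids the finite set $N(J_i)$. Being connected and meeting $X$, the region $C_r$ then avoids $\cl{J_i}$. So $V_{e'}$ avoids $J_i$, and $p(e,e')\le i+1+h(i)$ by \eqref{eq:J}.

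Every edge $f$ of $eTe'$ satisfies $f\ge f_n$. If $f$ lies on the ray, then $|V_f|\ge2i$. If not, then $f\le e$ and $C_f$ avoids $X$. So $C_f$ lies in the first strand and meets $P_i$, and it avoids $K_i$ as $C_f\subseteq C_n$. By Lemma~\ref{lem:strand}\,\ref{strand:c}, $|V_f|\ge2i+1$. Thus $m(e,e')\ge2i$. As $n$ grows so does $i$, and $2i/(i+1+h(i))$ tends to~$2$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{main:lean}]
Suppose that the graph from Theorem~\ref{main:sharp}\,\ref{sharp:fin} has a \td\ into finite parts that is lean up to a factor $\alpha<2$. By Lemma~\ref{lem:split} we may take it to be rooted, tight and componental. For any edges $e,e'$, apply leanness to the endnodes of $eTe'$ and to subsets of $V_e$ and $V_{e'}$ of size $m(e,e')$. This gives $p(e,e')\ge m(e,e')/\alpha$, contradicting Theorem~\ref{main:sharp}\,\ref{sharp:fin}.
\end{proof}

\begin{thebibliography}{10}

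\bibitem{Ex} S.~Albrechtsen, R.~W. Jacobs, P.~Knappe and M.~Pitz, \emph{Counterexamples regarding linked and lean tree-decompositions of infinite graphs}, arXiv:2405.06755 (2024).

\bibitem{AJKP} S.~Albrechtsen, R.~W. Jacobs, P.~Knappe and M.~Pitz, \emph{Linked tree-decompositions into finite parts}, arXiv:2405.06753 (2024).

\bibitem{APS} S.~Albrechtsen, M.~Pitz and R.~Schaut, \emph{Displaying prescribed sets of ends by linked tree-decompositions}, arXiv:2512.13457 (2025).

\bibitem{CHM} J.~Carmesin, M.~Hamann and B.~Miraftab, \emph{Canonical trees of tree-decompositions}, J. Combin. Theory Ser.~B \textbf{152} (2022), 1--26. The example is in the version arXiv:2002.12030.

\bibitem{Diestel} R.~Diestel, \emph{Ends and tangles}, Abh. Math. Semin. Univ. Hambg. \textbf{87} (2017), 223--244.

\bibitem{Book} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{KKP} M.~Koloschin, T.~Krill and M.~Pitz, \emph{End spaces and tree-decompositions}, J. Combin. Theory Ser.~B \textbf{161} (2023), 147--179.

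\bibitem{Korhonen} T.~Korhonen, \emph{Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more}, arXiv:2411.02658 (2024).

\bibitem{KT} I.~K\v{r}\'{\i}\v{z} and R.~Thomas, \emph{The Menger-like property of the tree-width of infinite graphs}, J. Combin. Theory Ser.~B \textbf{52} (1991), 86--91.

\bibitem{Thomas} R.~Thomas, \emph{A Menger-like property of tree-width: the finite case}, J. Combin. Theory Ser.~B \textbf{48} (1990), 67--76.

\end{thebibliography}

\end{document}
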